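# Fluctuations of motifs in hidden-variable networks: an exact self-averaging criterion and the number of samples a simulation needs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In scale-free hidden-variable networks the relative variance $R_\Gamma$ of the density of a motif $\Gamma$ can diverge with the size $N$, and this has been read as a sign that the density is hard to measure. We give a necessary and sufficient condition for self-averaging that holds for every motif in every hidden-variable model. It involves one explicit random variable $W$. The average over $S$ independent networks converges to the ensemble average if and only if $W/S\to0$ in probability, whereas $R_\Gamma$ reflects the mean of $W$. For a power law with any exponent $\gamma>2$ we obtain the exact exponent of the number of samples, the value a simulation returns below that threshold, and the order of every moment $q\ge1$. For triangles, the divergence window $5/2<\gamma<4$ is the slice $q=2$ of the region $(7q-4)/(3q-2)<\gamma<q+2$, and it disappears altogether in ensembles with a positive triangle density.

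## Introduction

A network model is an ensemble, and its averages describe a single network only if the sample-to-sample fluctuations are small. Ostilli [1,2] examined this issue for motif densities in the power-law hidden-variable model with cut-off $N$. From an approximate estimate and numerical integration, he concluded that $R_\Gamma$ diverges for $\gamma$ roughly between $k_{\min}$ and $2k_{\max}$, where $k_{\min}$ and $k_{\max}$ are the extreme degrees of $\Gamma$. He inferred that simulations in this window need a number of samples growing as a power of $N$. He also asked for ensembles free of the effect, and expected a similar transition in all hidden-variable models with power laws.

Later work has concentrated on $2<\gamma<3$. Stegehuis, van der Hofstad and van Leeuwaarden [3] introduced a variational principle for the mean and the variance. They noticed that a count can be concentrated even when $R_\Gamma$ diverges. Typical counts were treated in [4], mean numbers of cliques and cycles in [5], and upper tails in [6,7]. Beyond this model there are limit theorems for graphon ensembles [8], and a degree-moment condition for the convergence of counts in locally convergent graphs [9]. To our knowledge, none of these works characterizes self-averaging in a general hidden-variable model or determines how many samples are needed.

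In this Letter we do both. Theorem 1 is the general criterion, with no assumption on the hidden variables or on the link probability. Theorems 2 and 3 evaluate it in the model of [1], for all connected motifs and all $\gamma>2$, including degenerate optima of the variational principle. Theorem 4 exhibits power-law ensembles in which triangles have no window.

Several ideas are borrowed. The variable $W$ extends the classical overlap parameter of Erdős–Rényi graphs [10]. Truncation by conditional means is standard for U-statistics [11]. That sample sizes depend on typical values under a tilted measure, and not on variances, is known in importance sampling [12] and for sums of random exponentials [13].

## The hidden-variable scheme. General and power-law ensembles

Each of $N$ nodes receives an independent variable $h_i$ with law $\rho$. Nodes $i$ and $j$ are linked if $U_{ij}\le p(h_i,h_j)$, where the $U_{ij}$ are independent and uniform on $[0,1]$ and $p$ is symmetric. The variables may live in any measurable space, and both $\rho$ and $p$ may depend on $N$ in any way.

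The *power-law ensemble* of [1] is the special case
$$\rho(dh)\propto h^{-\gamma}dh\ \text{ on }[h_{\min},N],\qquad p(h,h')=\frac{hh'}{N\bar k+hh'},\tag{1}$$
with constants $\gamma>2$ and $h_{\min},\bar k>0$.

We write $\langle\cdot\rangle$ for ensemble averages and $[\cdot]$ for integration over independent variables with law $\rho$. The symbol $\asymp$ means equality up to positive constant factors.

## Fluctuations of motifs

Let $\Gamma=(V,E)$ have $k\le N$ nodes. Throughout, $A$ is a non-empty subset of $V$, $a=|A|$, and $\Gamma_A$ is the subgraph induced on $A$, with link set $E(A)$. An *occurrence* of $\Gamma_A$ is an injective map from $A$ into the network that sends links to links.

Let $X$ count the occurrences of $\Gamma$, so that the motif density is proportional to $X/N$. Set
$$P_A=\prod_{uv\in E(A)}p(h_u,h_v),\qquad t=[P_V],$$
and assume $t>0$. Then $\langle X\rangle=(N)_k\,t$, where $(N)_k$ is the falling factorial. For $S$ independent networks put
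$$Y_S=\frac{X_1+\dots+X_S}{S\langle X\rangle},\qquad\text{so that}\qquad R_\Gamma=\langle(Y_1-1)^2\rangle .$$

The hidden variables of an occurrence of $\Gamma$ have law $\mu=t^{-1}P_V\,\rho^{\otimes V}$, with expectation $E_\mu$. The marginal of $\mu$ on $A$ has density $m_A=[P_V\mid h_A]/t$. Define
$$W_A=\frac{m_A}{N^{a}P_A},\qquad W=\sum_A W_A,$$
with $W_A=0$ where $P_A=0$. Roughly, $W_A$ is the fraction of $\langle X\rangle$ generated by one occurrence of $\Gamma_A$ with variables $h_A$. For any function $u\ge0$ of $h_A$,
$$E_\mu u=N^a\,[P_AW_Au].\tag{2}$$

**Theorem 1.** *Consider any hidden-variable model and any motif, and let $\Delta=E_\mu\min(1,W/S)$. The constants below depend only on $k$ and $q$.*

*(a) For all $N$ and $S$,*
$$2^{-k-2}\Delta-\frac{2k^2}{NS}\le\langle|Y_S-1|\rangle\le C\sqrt\Delta .$$

*(b) For every real $q\ge1$, $\ \langle Y_S^q\rangle\asymp1+E_\mu(W/S)^{q-1}$.*

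*(c) Let $N\to\infty$, with any $S=S(N)$. Then $Y_S\to1$ in probability, or equivalently in $L^1$, if and only if $W/S\to0$ in $\mu$-probability. For $q>1$, $Y_S\to1$ in $L^q$ if and only if $E_\mu(W/S)^{q-1}\to0$.*

*(d) If $\mu(S/K<W\le KS)\to0$ for every $K>1$, then $Y_S-\mu(W\le S)\to0$ in probability.*

In particular $1+R_\Gamma\asymp1+E_\mu W$, while the number of samples is set by the upper quantiles of $W$.

*Weighted counts.* Let $g$ be a function of $h_V$ with values in $[0,1]$. Let $Y^g$ be $Y_S$ with each occurrence weighted by $g$, and put $g_A=E_\mu(g\mid h_A)$. Then $\langle Y^g\rangle=E_\mu g$. We first show that
$$\operatorname{Var}Y^g\le \frac CS\sum_AE_\mu(g_A^2W_A)\le \frac CS\,E_\mu(gW),\tag{3}$$
$$\langle (Y^g)^q\rangle\le C(E_\mu g)^q+C\,E_\mu\big(g\,(W/S)^{q-1}\big).\tag{4}$$

Choose at random $k$ disjoint classes of $n=\lfloor N/k\rfloor\ge N/(2k)$ nodes, one for each $v\in V$. Keep only the occurrences that send every $v$ into its own class, and normalize their total weight by $Sn^kt$. The average of this quantity over the choice of classes is $Y^g$. By Jensen's inequality it suffices to prove (3) and (4) for fixed classes.

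Two such maps into the same network are independent unless they agree somewhere. At most $n^{2k-a}$ pairs agree exactly on $A$. For each of them the product of the weights has mean $t^2[m_A^2g_A^2/P_A]=t^2N^aE_\mu(g_A^2W_A)$. Summing gives (3).

For (4) we use Proposition 2.1 of Giné, Latała and Zinn [14]. Take $m$ families of variables $\xi^{(b)}_i$, all independent, and non-negative functions $F_{\mathbf i}(\xi^{(1)}_{i_1},\dots,\xi^{(m)}_{i_m})$. Then for $q>1$
$$\Big\langle\Big(\sum_{\mathbf i}F_{\mathbf i}\Big)^q\Big\rangle\le C_{m,q}\sum_{J\subseteq\{1,\dots,m\}}\sum_{\mathbf i_J}\Big\langle\Big(\sum_{\mathbf i_{J^c}}\langle F_{\mathbf i}\mid\xi^{(b)},\,b\in J\rangle\Big)^q\Big\rangle .$$

We take one family for each node of $\Gamma$, namely the $h$'s of its class in all $S$ networks. We take one more for each link of $\Gamma$, namely the $U$'s between its two classes. We set $F_{\mathbf i}=0$ unless $\mathbf i$ describes a single map into a single network.

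The term $J=\emptyset$ equals $(E_\mu g)^q$. For $J\neq\emptyset$, let $A$ be the set of nodes involved in $J$. The index $\mathbf i_J$ then specifies one of $Sn^a$ placements of $A$. By Jensen's inequality we may condition on all variables inside this placement. The inner sum becomes $(N/n)^ag_AW_A/S$ if the placement is an occurrence of $\Gamma_A$, and zero otherwise. By (2), the term is at most $CE_\mu(g_A^q(W_A/S)^{q-1})$. This proves (4), since $g_A^q\le g_A$.

There is a converse. If $g$ is an indicator depending only on $h_A$, then
$$\langle (Y^g)^q\rangle\ge E_\mu\big(g\,(W_A/S)^{q-1}\big).\tag{5}$$
To see this, write $Y^g$ as a sum over the $S(N)_a$ placements of $A$. Use $(\sum y_i)^q\ge\sum y_i^q$, and apply Jensen's inequality conditionally on the variables inside each placement. The conditional mean on an occurrence of $\Gamma_A$ is $g\,m_A/(S(N)_aP_A)$, and $(N)_a\le N^a$.

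*Proof of (a).* Take $g=\mathbf 1\{W\le S\}$. Then (3) gives $\operatorname{Var}Y^g\le C\Delta$, while $\langle Y^{1-g}\rangle\le\Delta$. The upper bound follows.

For the lower bound, choose $A$ such that $u=\min(1,W_A/S)$ satisfies $E_\mu u\ge2^{-k}\Delta$. Let $Z$ be the sum of $u$ over all occurrences of $\Gamma_A$ in the $S$ networks. By (2), $\langle Z\rangle\le1$.

Let $Z'$ be the part of $Z$ that avoids $k$ given nodes of one given network. Then $\langle Z-Z'\rangle\le k^2/(NS)$, and $\langle e^{-Z'}\rangle\ge e^{-1}$ by Jensen's inequality.

By symmetry, $\langle Y_Se^{-Z}\rangle$ is the mean of $e^{-Z}$ conditioned on those $k$ nodes forming an occurrence of $\Gamma$. Under this conditioning their variables have law $\mu$, and $Z'$ is independent of them with unchanged law. Moreover $Z\ge u+Z'$. Hence
$$\tfrac12\langle|Y_S-1|\rangle\ge\langle(1-Y_S)e^{-Z}\rangle\ge\langle e^{-Z'}\rangle\,E_\mu(1-e^{-u})-\frac{k^2}{NS}\ge\frac{E_\mu u}{8}-\frac{k^2}{NS}.$$

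*Proof of (b).* Use (4) and (5) with $g=1$, together with $\langle Y_S^q\rangle\ge1$.

*Proof of (c).* Since $\langle|Y_S-1|\rangle=2\langle(1-Y_S)_+\rangle$, convergence in probability and in $L^1$ coincide. The first claim then follows from (a).

Suppose $E_\mu(W/S)^{q-1}\to0$, and let $g=\mathbf 1\{W\le S\}$. By (4), $Y^g$ is bounded in $L^{q+1}$ and $Y^{1-g}\to0$ in $L^q$. So $Y_S^q$ is uniformly integrable, and the convergence in probability holds in $L^q$.

Conversely, suppose $Y_S\to1$ in $L^q$. Then $W/S\to0$ in probability. For $g=\mathbf 1\{W_A>S\}$ we have $\langle Y^g\rangle\to0$ and $Y^g\le Y_S$, so $\langle(Y^g)^q\rangle\to0$. Eq. (5) controls $E_\mu(W_A/S)^{q-1}$ on $\{W_A>S\}$, and bounded convergence controls the rest.

*Proof of (d).* Occurrences with $W\le S/K$ contribute a term with mean $\mu(W\le S)+o(1)$ and variance at most $C/K$. Those with $S/K<W\le KS$ contribute a term with mean $o(1)$.

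An occurrence with $W>KS$ contains an occurrence of some $\Gamma_A$ with $W_A>2^{-k}KS$. By (2), the expected number of these in all $S$ networks is at most $4^k/K$. Let $N\to\infty$ and then $K\to\infty$. ∎

The same proof covers induced motifs, if $P_A$ includes a factor $1-p$ for each absent link.

## Analysis of $W$ in the power-law ensemble

We now take the model (1) and a connected motif with $k\ge2$ nodes and degrees $d_v$. Put
$$\beta=\gamma-1,\qquad L=\ln(N/h_{\min}),\qquad x_v=L^{-1}\ln(h_v/h_{\min})\in[0,1].$$
Then $\rho(dh_v)\asymp LN^{-\beta x_v}dx_v$ and $p(h_u,h_v)\asymp N^{-(1-x_u-x_v)_+}$. Define
$$f_A(x)=\sum_{v\in A}(1-\beta x_v)-\sum_{uv\in E(A)}(1-x_u-x_v)_+,\qquad c(x)=\max_A\,\{-f_A(x)\}.$$

The concave function $f=f_V$ is, up to a constant, the functional of [3]. Let $f^*$ be its maximum on the cube $[0,1]^V$, let $M$ be the polytope of maximizers, and let $D=\dim M$. The convex function $c$ measures the rarity of the rarest part of an occurrence. We set
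$$s_c=\max_{x\in M}c(x).$$

The planes $x_u+x_v=1$, $uv\in E$, cut the cube into cells on which every $f_A$ is affine. The vertices of these cells lie in $\{0,\frac12,1\}^V$, as observed in [3]. A sum of concave terms is constant on $M$ only if each term is affine there. Hence $M$ is a face of one cell, and $s_c$ is a maximum over finitely many half-integer points.

**Theorem 2.** *Let $\gamma>2$ and $S=\lceil N^s\rceil$ with $s\ge0$. All limits are in probability.*

*(a) $Y_S\to1$ if $s>s_c$, and this fails if $s<s_c$. If $M$ is a single point, the threshold is sharp for arbitrary $S(N)$: $Y_S\to1$ if and only if $S/N^{s_c}\to\infty$, and $Y_S\to0$ if $S/N^{s_c}\to0$.*

*(b) If $s\ne\min_Mc$, then*
$$Y_S\to\frac{\operatorname{vol}\{x\in M:\ c(x)<s\}}{\operatorname{vol}M},$$
*where $\operatorname{vol}$ is $D$-dimensional volume.*

*(c) If $s$ exceeds the minimum of $c$ on the cube, the measured mean $(X_1+\dots+X_S)/S$ equals $N^{\varphi(s)+o(1)}$, where $\varphi(s)=\max\{f(x):c(x)\le s\}$.*

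*Law of the exponents.* Under $\mu$, the density of $x$ on the cube is proportional to
$$e^{L(f(x)-f^*)}\prod_{uv\in E}\theta\big(L(x_u+x_v-1)\big),\qquad \theta(r)=\frac{\max(1,e^{r})}{\bar k/h_{\min}+e^r}.\tag{6}$$
The function $\theta$ is continuous and positive, with positive finite limits at $\pm\infty$. Since $f$ is concave and piecewise affine, Hoffman's bound [15] gives $f^*-f(x)\asymp\operatorname{dist}(x,M)$ on the cube.

Write $x=y+z/L$, with $y$ in the affine hull of $M$ and $z$ orthogonal to it. Each of the functions $x_v$, $1-x_v$ and $x_u+x_v-1$ either vanishes on $M$ or has a constant strict sign on its relative interior.

For $y$ in that interior, (6) times the indicator of the cube therefore converges to a function of $z$ alone, which has positive integral. For $y\notin M$ it tends to zero. It is dominated by $Ce^{-\varepsilon|z|}$, with $y$ confined to a bounded set. Dominated convergence now shows that $z$ is tight, that $x$ tends in law to the uniform distribution on $M$, and that
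$$\langle X\rangle\asymp N^{f^*}L^D .\tag{7}$$

*Number of samples.* Let $x'$ denote the coordinates outside $A$. The definition of $W_A$ gives
$$W_A\asymp\frac{L^{k-a}}{\langle X\rangle}\,N^{-f_A(x)}\int N^{f(x_A,x')}dx'.\tag{8}$$
Restricting $x'$ to within $1/L$ of its actual value gives a lower bound, and $f\le f^*$ gives an upper bound:
$$C^{-1}L^{-D}N^{f(x)-f^*}\le W_A\,N^{f_A(x)}\le CL^k .$$
Hence $\ln W/\ln N-c(x)\to0$ in $\mu$-probability.

If $D=0$, Hoffman's bound improves $CL^k$ to $C$. Tightness of $z$ then shows that $W/N^{s_c}$ and its reciprocal are both tight.

A level set of a convex function has zero volume, except possibly at the minimum. Parts (a) and (b) therefore follow from Theorem 1(c) and (d).

For (c), note that $\varphi$ is concave, and so continuous at $s$. The expected number of occurrences of $\Gamma_A$ with $f_A<-s-\varepsilon$ in all $S$ networks is $O(L^kN^{-\varepsilon})$. With probability tending to one, all occurrences of $\Gamma$ thus have $c\le s+\varepsilon$. Their expected number per network is $O(L^kN^{\varphi(s+\varepsilon)})$, and Markov's inequality gives the upper bound.

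For the lower bound, let $x$ attain $\varphi(s-\varepsilon)$. Let $g$ be the indicator of a box of side $1/L$ that contains $x$ and lies in the cube. Then $E_\mu g\asymp N^{f(x)}/\langle X\rangle$, and $g_AW_A\le CN^{f(x)-f_A(x)}/\langle X\rangle$. By (3), the relative variance of $Y^g$ is $O(N^{c(x)-s})$, which tends to zero. ∎

*Counting hubs.* For $2<\gamma\le3$ the threshold is explicit. Let $\nu$ be the largest number of coordinates equal to $1$ at a vertex of $M$. Then
$$s_c=(\gamma-2)\,\nu\quad\text{if }\nu\ge1,\qquad s_c\le\tfrac12(\gamma-3)\quad\text{if }\nu=0.\tag{9}$$

Indeed, let $x$ be a vertex of $M$, and let $A$ contain no node with $x_v=1$. Raising the zero coordinates in $A$ to $\frac12$ removes all link penalties inside $A$, increases no other penalty, and cannot increase $f$. The penalties inside $A$ therefore total at most $\beta/2$ per raised node, so $f_A(x)\ge a(1-\beta/2)\ge0$. A node with $x_v=1$ adds exactly $1-\beta$ to $f_A$, since its links carry no penalty. This proves (9).

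*Moments.* For $q>1$ put $G_A=qf-(q-1)f_A$ and $\psi_A=\max G_A-qf^*$. Let $M_A$ be the set of maximizers of $G_A$ on the cube. Let $D_A'$ be the dimension of its projection on the coordinates in $A$, and let $D_A''=\dim M_A-D_A'$. Finally, let $x^\circ_v=0$ if $d_v=1$, and $x_v^\circ=\frac12$ otherwise.

**Theorem 3.** *(a) For all $\gamma>2$ and $q>1$,*
$$\langle Y_1^q\rangle\asymp1+\sum_AN^{\psi_A}(\ln N)^{D_A'+qD_A''-qD}.$$

*(b) For $\gamma\ge3$ and $q\ge1$, $Y_1\to1$ in $L^q$ if and only if $\Gamma$ is a tree and $\gamma>q(k_{\max}-1)+2$.*

*(c) For $2<\gamma<3$, $Y_1\to1$ in $L^1$ if and only if $f(x)<f(x^\circ)$ for every half-integer $x$ with a coordinate equal to $1$. For $q>1$, $Y_1\to1$ in $L^q$ if and only if $G_A(x)<qf(x^\circ)$ for every $A$ and every half-integer $x$.*

The inequalities in (c) are linear in $\gamma$. For each $q$ they define an open subinterval of $(2,3)$, possibly empty.

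*Proof of (a).* By (2) and (8),
$$E_\mu W_A^{q-1}\asymp\frac{L^{a+q(k-a)}}{\langle X\rangle^q}\int dx_A\Big(\int N^{G_A/q}\,dx'\Big)^q .$$
The function $G_A=f_A+q(f-f_A)$ is concave and affine on the cells. Hence $\max G_A-G_A(x)\asymp\operatorname{dist}(x,M_A)$.

Choose affine coordinates $(u_1,u_2)$ for $x_A$, and complete them by $(w_1,w_2)$, so that the affine hull of $M_A$ is $\{u_2=0,\,w_2=0\}$. Here $u_1$ has $D_A'$ components and $w_1$ has $D_A''$. The distance to $M_A$ is at least $\varepsilon(|u_2|+|w_2|)$. The double integral is therefore at most
$$C\,N^{\max G_A}L^{-(a-D_A')-q(k-a-D_A'')}.$$

For the reverse bound, consider the set $(1-1/L)M_A+L^{-1}[0,1]^V$. It lies in the cube, within $O(1/L)$ of $M_A$. It contains a box with sides of order $1$ in $u_1,w_1$ and of order $1/L$ in $u_2,w_2$, which supplies the same order. With (7) we obtain
$$E_\mu W_A^{q-1}\asymp N^{\psi_A}L^{D_A'+qD_A''-qD}.\tag{10}$$
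Theorem 1(b) gives the claim. Also, when $D=0$, Theorem 1(c) and (10) show that $L^q$ convergence is equivalent to $\psi_A<0$ for all $A$.

*Proof of (b).* Dropping the positive parts in $f$ gives
$$f(x)\le f(0)+\sum_v(d_v-\beta)x_v,\tag{11}$$
with equality exactly when $x_u+x_v\le1$ on every link.

Suppose $W\to0$ in probability. Then $s_c\le0$. Since $c(x)\ge\beta x_v-1$ and $\beta\ge2$, we get $M\subseteq[0,\frac12]^V$.

A node with $d_v>\beta$ would have $x_v=\frac12$ on all of $M$. By tightness of $z$, for small $\delta$ the event $h_v\ge\delta\sqrt N$ would have $\mu$-probability close to one. But (2) gives
$$\mu\big(W_{\{v\}}\le\varepsilon,\ h_v\ge\delta\sqrt N\big)\le\varepsilon N\rho(h\ge\delta\sqrt N)\le C_\delta\,\varepsilon,$$
which contradicts $W\to0$. So all $d_v\le\beta$, and $0\in M$. If some $d_v=\beta$, the point with $x_v=1$ and all other coordinates zero would also lie in $M$, which is excluded. Hence $k_{\max}<\beta$.

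Whenever $k_{\max}<\beta$, (11) gives $M=\{0\}$ and $s_c=\max_A(|E(A)|-a)$. This is negative exactly for trees, so Theorem 2(a) settles $q=1$.

Now let $q>1$, and let $\Gamma$ be a tree with $k_{\max}<\beta$, so that $f^*=1$. Take $A=\{v\}$ with $d_v=k_{\max}$, put $x_v=1$, and set the other coordinates to zero. This gives
$$\psi_{\{v\}}\ge q(k_{\max}-1)+2-\gamma,\tag{12}$$
which proves necessity.

For sufficiency, assume $\beta>q(k_{\max}-1)+1$. Dropping the positive parts gives
$$G_A(x)-q\le-(q-1)\ell+\sum_v\sigma_vx_v,$$
where $\ell\ge1$ is the number of components of $\Gamma_A$. For $v\notin A$ the slope is $\sigma_v=q(d_v-\beta)<0$. For $v\in A$ with $j$ neighbours in $A$ it is $\sigma_v=j+q(d_v-j)-\beta$. This is negative if $j\ge1$, and smaller than $q-1$ if $j=0$. At most $\ell$ nodes have $j=0$, so $\psi_A<0$.

*Proof of (c).* For $1<\beta<2$, the equality case of (11) shows that $x^\circ$ is the unique maximizer of $f$ on $[0,\frac12]^V$. The first condition is thus equivalent to $\nu=0$, and it implies $M=\{x^\circ\}$. Eq. (9) and Theorem 2(a) settle $q=1$.

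For $q>1$, the stated inequalities imply the first condition, by taking $A=\{v\}$ with $x_v=1$. Convergence in $L^q$ implies it too. Under that condition $D=0$, and the inequalities say precisely that all $\psi_A<0$. ∎

*Trees.* At $q=2$, Theorem 3(b) shows that the endpoint $2k_{\max}$ proposed in [1] is exact for trees with $k_{\max}\ge2$. The endpoint for convergence in probability, however, is $k_{\max}+1$. Between these two values $R_\Gamma$ diverges by (12), and yet one sample suffices.

*$k$-Clique.* Let $\Gamma$ be $r$-regular with $\beta<r$. Using $y_+\ge(\beta/r)y$ on each link gives $f\le k(1-\beta/2)$. Equality holds exactly when $x_u+x_v=1$ on all links.

For the $k$-clique with $k\ge3$, the set $M$ is therefore the point $(\frac12,\dots,\frac12)$ if $\gamma<k$. By (11), it is the origin if $\gamma>k$. One sample suffices for $\gamma<3$, in agreement with [3,4]. For $\gamma\ge3$ with $\gamma\ne k$,
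$$Y_S\to1\iff S\gg N^{k(\min(\gamma,k)-3)/2}.\tag{13}$$

*Even cycles.* For the cycle of length $2j$ and $\gamma<3$, the set $M$ is the segment $(\tau,1-\tau,\tau,\dots)$ with $0\le\tau\le1$. On it $c=j(\beta\max(\tau,1-\tau)-1)$ wherever this is positive. Theorem 2(b) gives
$$Y_S\to\min\Big\{1,\ \frac{2(1+s/j)}{\gamma-1}-1\Big\}.$$
The measured density thus settles on a wrong deterministic value, which drifts linearly with $s$ up to $s_c=j(\gamma-2)$.

*Triangle.* One sample suffices for $\gamma<3$. By (13), any $S\to\infty$ suffices for $\gamma>3$, however slowly it grows.

At $\gamma=3$, the set $M=\{x: x_u+x_v\le1\text{ for all }u\neq v\}$ has volume $\frac14$, and $c=(2\max_vx_v-1)_+$ on it. The part with $c>s$ has volume $(1-s)^3/8$. Hence $Y_S\to1-\frac12(1-s)^3$ for $0<s<1$. So a positive power of $N$ samples is needed only at $\gamma=3$, rather than throughout the window of [1].

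For the moments, we have $f^*=\frac32(3-\gamma)_+$ and
$$G_A-qf^*=f_A+q(f-f_A-f^*)=q(f-f^*)-(q-1)f_A .$$
A single node at $x_v=1$, with the other two at zero, gives the value
$$\psi=2-\gamma+q(1-f^*).$$
No other half-integer choice exceeds $\max(\psi,0)$, as the following cases show.

- If $f_A\ge0$ or $A=V$, the value is at most zero.
- Let $A$ be one node with $x_v\le\frac12$, or two nodes with $x_u+x_v\le1$. Then $f_A<0$ requires $\beta>2$. Dropping positive parts then gives $f-f_A\le0$, so the value is negative.
- For $x_A=1$ or $x_A=(1,1)$, we have $f_A\le1-\beta$ and $f-f_A\le1$.
- For $x_A=(1,\frac12)$, we have $f_A=2-\frac32\beta$ and $f-f_A\le\frac12$. The value is below $\psi$ by at least $(\beta+q-2)/2>0$.

Therefore $\langle Y_1^q\rangle$ grows as a positive power of $N$ exactly when $\psi>0$, that is, when
$$\frac{7q-4}{3q-2}<\gamma<q+2 .$$
At $q=2$ this is the window $(5/2,4)$ of [1], whose lower end was derived in [3]. It shrinks to the point $\gamma=3$ as $q\to1$.

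## Analysis of $W$ in clustered ensembles

We return to a general model. Let $\kappa(h)=N\int p(h,h')\rho(dh')$ be the expected degree, up to a factor $1-1/N$. Put $\eta(K)=\sup_N[\kappa\mathbf 1\{\kappa>K\}]$.

**Theorem 4.** *Let $\Gamma$ be the triangle. Suppose that $\eta(K)\to0$ as $K\to\infty$, and that $\langle X\rangle\ge\varepsilon N$ for some fixed $\varepsilon>0$. Then $Y_1\to1$ in $L^q$ for every $q\ge1$.*

*Proof.* We have $N^3t\ge\varepsilon N$. Bounding one link probability by $1$ gives, for every $K$,
$$\varepsilon W_V\le\frac1N,\qquad\varepsilon W_{\{u,v\}}\le\frac{\kappa(h_u)}N,\qquad\varepsilon W_{\{u\}}\le\int p(h_u,h)\kappa(h)\rho(dh)\le\frac{K\kappa(h_u)}{N}+\eta(K).$$
Since $\kappa\le N$, the variable $W$ is bounded uniformly in $N$. By (2), for each $\delta>0$,
$$\mu\big(\kappa(h_u)>\delta N\big)\le CN\rho(\kappa>\delta N)\le C\eta(\delta N)/\delta\to0 .$$
So $W\to0$ in probability. As $W$ is bounded, all its positive moments tend to zero, and Theorem 1(c) applies. ∎

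For an example, give each node of the model (1) a uniform position on a circle of length $N$. Set $p=1$ for pairs within distance $1$, and leave $p$ unchanged otherwise. Expected degrees change by at most $2$, so the power law and the cut-off are preserved. Since $\kappa\le Ch+2$ and $\langle X\rangle\ge(N)_3/N^2$, both hypotheses hold for every $\gamma>2$. Power-law degrees with cut-off $N$ therefore do not by themselves produce a window for triangles.

## Conclusions

In every hidden-variable model, one variable $W$ decides whether a motif density self-averages. Its moments give the order of the moments of the density, and its quantiles give the number of networks needed to measure the average. The ratio $R_\Gamma$ sees only the mean of $W$, which can be dominated by occurrences that carry a vanishing share of $\langle X\rangle$.

In the power-law ensemble the sampling threshold is $N^{s_c}$. For $\gamma<3$, each node of degree of order $N$ in the optimal configuration costs a factor $N^{\gamma-2}$. Below the threshold a simulation misses a definite part of the average, given by Theorem 2(b) and (c). We have not determined the limit law of $Y_S$ in the critical regime $S\asymp N^{s_c}$ with a unique optimum, nor the moments of order below one.

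## References

[1] M. Ostilli, *Fluctuations of motifs and non self-averaging in complex networks*, arXiv:1306.5565.

[2] M. Ostilli, Phys. Rev. E **89**, 022807 (2014).

[3] C. Stegehuis, R. van der Hofstad and J. S. H. van Leeuwaarden, *Variational principle for scale-free network motifs*, arXiv:1904.08114.

[4] R. van der Hofstad, J. S. H. van Leeuwaarden and C. Stegehuis, *Optimal subgraph structures in scale-free configuration models*, arXiv:1709.03466.

[5] A. J. E. M. Janssen, J. S. H. van Leeuwaarden and S. Shneer, *Counting cliques and cycles in scale-free inhomogeneous random graphs*, arXiv:1812.04384.

[6] C. Stegehuis and B. Zwart, *Large deviations for triangles in scale-free random graphs*, arXiv:2303.09198.

[7] R. Michielan, C. Stegehuis and B. Zwart, *Large deviations for subgraphs in inhomogeneous random graphs*, arXiv:2603.06261.

[8] B. B. Bhattacharya, A. Chatterjee and S. Janson, arXiv:2104.07259; S. Chatterjee, A. Chatterjee, A. Chakraborty and B. B. Bhattacharya, arXiv:2512.12937.

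[9] V. Kurauskas, *On local weak limit and subgraph counts for sparse random graphs*, arXiv:1504.08103.

[10] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs* (Wiley, 2000), Chapter 3.

[11] R. Latała and J. Zinn, Ann. Probab. **28**, 1908 (2000).

[12] S. Chatterjee and P. Diaconis, Ann. Appl. Probab. **28**, 1099 (2018).

[13] G. Ben Arous, L. V. Bogachev and S. A. Molchanov, Probab. Theory Relat. Fields **132**, 579 (2005).

[14] E. Giné, R. Latała and J. Zinn, *Exponential and moment inequalities for U-statistics*, arXiv:math/0003228.

[15] A. J. Hoffman, J. Res. Natl. Bur. Stand. **49**, 263 (1952).
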